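# A direct proof of the sharp variance bound for log-concave distributions on the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakimiuk, Murawski, Nayar and Słobodianiuk proved that a log-concave random variable $X$ on $\mathbb Z$ with largest atom $M$ satisfies $M^2\operatorname{Var}X+M\le 1$. We prove this in a few lines from the definition of log-concavity. We split $X$ at a mode and sum one tail inequality on each side. There is no reduction to extremal distributions, no stochastic ordering and no optimisation. The proof also gives the equality cases and works under a weaker hypothesis. We add a short proof of the same authors' second theorem, on ultra-log-concave variables.

## 1. Introduction

A nonnegative sequence $p$ on $\mathbb Z$ is *log-concave* if its support is an interval of integers and $p(k)^2\ge p(k-1)p(k+1)$ for all $k$. An integer-valued random variable $X$ is log-concave if $p(k)=\mathbb P(X=k)$ is. A *geometric* law is one of the form $p(k)=\theta(1-\theta)^k$, $k\ge0$, with $0<\theta\le1$. The case $\theta=1$ is a point mass.

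The following inequality is the main theorem of Jakimiuk, Murawski, Nayar and Słobodianiuk [8, Theorem 1]. The characterisation of equality is due to Gaxiola, Melbourne, Pigno and Pollard [7].

**Theorem 1.** *Let $X$ be a log-concave random variable on $\mathbb Z$, and let $M=\max_k\mathbb P(X=k)$. Then*
$$M^2\operatorname{Var}X+M\le1 .$$
*Equality holds if and only if $X$ is geometric, up to translation and reflection.*

### Previous results and proofs

Bobkov, Marsiglietti and Melbourne [4] proved $M^2(\frac14+\operatorname{Var}X)\le1$. Aravinda [2] improved this to $M^2(1+\operatorname{Var}X)\le1$. We know of two proofs of the sharp bound.

The original proof [8] uses truncation, an extreme point argument and a theory of discrete degrees of freedom to reduce to sequences with two log-affine pieces. It treats monotone sequences by counting sign changes. For the others, it shows by a case analysis that each member of a family of two-variable polynomials has nonnegative coefficients.

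The simplest previous proof we know is that of [7]. It has four steps.

1. Compute the mean and variance of the two-parameter family of two-sided geometric laws.
2. Use a one-crossing lemma and the intermediate value theorem to find a member of this family with the same mean as $X$ and the same mass at the mode.
3. Use a two-crossing lemma to show that this law dominates $X$ in the convex order.
4. Maximise the variance over the members of the family with given $M$.

That method also yields a fourth moment bound and a variance bound depending on the position of the mean. We do not consider these here.

### What is new

The contribution of this note is the proof of Theorem 1 in Section 2. Both earlier proofs first reduce to a parametric family and then solve the problem in that family. Ours has neither stage, and it uses none of the four steps above. Beyond the definition of log-concavity, it needs only the tail-sum formulas for the first two moments and the nonnegativity of a square. It treats monotone and non-monotone laws, with finite or infinite support, at once. It also proves the inequality for a larger class of laws, which need not be unimodal (Section 3).

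The tail inequality (2) below is a case of the classical fact that log-concave laws have increasing hazard rate [3]. Variance bounds under hazard rate constraints have been studied for densities on a half-line; see [5]. Splitting at a mode is also a familiar way to bound the second moment about the mode; see [1] for a recent instance. That second moment is too large to give Theorem 1, since for a geometric law it is $2-M$ times the variance. Our observation is that one should bound the *mean and variance* of each of the two parts. These bounds add up to exactly the sharp constant.

## 2. Proof of Theorem 1

Translate $X$ so that $p(0)=M$, and put
$$U=\max(X,0),\qquad V=\max(-X,0),\qquad a=\frac{\mathbb P(X>0)}{M},\qquad b=\frac{\mathbb P(X<0)}{M}.$$
Then $X=U-V$, $UV=0$ and $a+b=1/M-1$.

Log-concavity gives
$$p(0)\,p(k+j)\le p(k)\,p(j)\qquad(k\ge0,\ j\ge1).\tag{1}$$
This is trivial if $p(k+j)=0$. Otherwise $p$ is positive on $\{0,\dots,k+j\}$ and the ratios $r_i=p(i+1)/p(i)$ are nonincreasing there. Hence $r_k\cdots r_{k+j-1}\le r_0\cdots r_{j-1}$, which is (1).

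Summing (1) over $j\ge1$ gives
$$\mathbb P(X>k)\le a\,p(k)\qquad(k\ge0).\tag{2}$$
Now sum (2) over $k\ge 0$, first with weight $1$ and then with weight $2k+1$:
$$\mathbb EU=\sum_{k\ge0}\mathbb P(X>k)\le a,\qquad 
\mathbb EU^2=\sum_{k\ge0}(2k+1)\,\mathbb P(X>k)\le 2a\,\mathbb EU+a.\tag{3}$$
So both moments are finite, and
$$\operatorname{Var}U\le a+a^2-(a-\mathbb EU)^2\le a+a^2.\tag{4}$$
The same argument applied to $-X$ gives $\mathbb EV\le b$ and $\operatorname{Var}V\le b+b^2$. Since $UV=0$,
$$\operatorname{Var}X=\operatorname{Var}U+\operatorname{Var}V+2\,\mathbb EU\,\mathbb EV\le(a+b)+(a+b)^2=\frac{1-M}{M^2}.\tag{5}$$
This proves the inequality.

**Equality.** A geometric law has $M=\theta$ and variance $(1-\theta)/\theta^2$, so it gives equality.

Conversely, suppose that equality holds in (5). If $a=b=0$, then $X$ is constant. Otherwise we may assume, after a reflection, that $a>0$. Equality must hold throughout (4), so $\mathbb EU=a$. By (2),
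$$a=\sum_{k\ge0}\mathbb P(X>k)\le a\sum_{k\ge0}p(k)\le a .$$
Hence $X\ge0$ almost surely, and $\mathbb P(X>k)=a\,p(k)$ for every $k\ge0$. Subtracting consecutive identities gives $p(k+1)=\frac{a}{1+a}\,p(k)$, so $X$ is geometric. ∎

## 3. A weaker hypothesis

Log-concavity was used only to obtain (2) and its mirror image. Lines (3) and (4) and the inequality in (5) therefore prove the following statement.

**Proposition 2.** *Let $X$ be any integer-valued random variable, and let $a,b\ge0$ satisfy*
$$\mathbb P(X>k)\le a\,\mathbb P(X=k),\qquad \mathbb P(X<-k)\le b\,\mathbb P(X=-k)\qquad\text{for all integers }k\ge0 .$$
*Then $\operatorname{Var}X\le(a+b)(1+a+b)$.*

In particular, $M^2\operatorname{Var}X+M\le1$ holds whenever $0$ is a mode and these conditions hold with $a=\mathbb P(X>0)/M$ and $b=\mathbb P(X<0)/M$. This class is strictly larger than the class of log-concave laws with a mode at $0$. For example, the law $\frac19(3,3,1,2)$ on $\{0,1,2,3\}$ belongs to it, with $a=2$ and $b=0$, and is not unimodal.

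## 4. The ultra-log-concave theorem

A random variable $X$ with values in $\{0,1,2,\dots\}$ is *ultra-log-concave* if the sequence $k!\,\mathbb P(X=k)$ is log-concave. The second application of degrees of freedom in [8] is the inequality below [8, Theorem 2]. It is proved there by reducing to truncated Poisson laws and then studying a function of one variable with the help of a theorem of Gurvits.

For completeness we give a direct proof. It combines Jensen's inequality for the logarithm of a log-concave density, a standard device (see, for example, [6]), with the nonnegativity of relative entropy. We claim no novelty for these ideas.

**Theorem 3.** *If $X$ is ultra-log-concave and $n=\mathbb EX$ is an integer, then*
$$\mathbb P(X=n)\ge\mathbb P(\mathrm{Pois}(n)=n).$$

*Proof.* If $n=0$, both sides equal $1$. Let $n\ge1$, and write $p(k)=\mathbb P(X=k)$ and $\pi(k)=e^{-n}n^k/k!$. The support $S$ of $p$ is an interval of integers, so it contains the mean $n$. The sequence $\log(p/\pi)$ is concave on $S$, so it has a supporting line at $n$, of some slope $s\in\mathbb R$. Using also $1-1/x\le\log x$, we get
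$$1-\frac{\pi(k)}{p(k)}\le\log\frac{p(k)}{\pi(k)}\le\log\frac{p(n)}{\pi(n)}+s(k-n)\qquad(k\in S).$$
Multiply the two outer expressions by $p(k)$ and sum over $S$. Since $\mathbb EX=n$, this gives
$$\log\frac{p(n)}{\pi(n)}\ge1-\sum_{k\in S}\pi(k)\ge0 .\qquad∎$$
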